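\documentclass[12pt,a4paper]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{The Diameter of Critically Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noncomplete graph of connectivity $k$ is \emph{$\ell$-critically $k$-connected} if every set of at most $\ell$ vertices lies in a separator of size $k$. For $\ell\le2$, such graphs can have arbitrarily large diameter. Mader showed that the diameter is at most four when $\ell\ge3$, and asked whether it can be three or four. Kriesell found examples of diameter three for every $\ell\ge3$ and conjectured that diameter four never occurs. We disprove this conjecture by constructing a $3$-critically $k$-connected graph of diameter four for every sufficiently large $k$. We also prove that, for $\ell\ge4$, at most $(k-3)/2^{\ell-4}$ vertices of an $\ell$-critically $k$-connected graph are at distance three or more from any given vertex. Hence the largest possible diameter is four for $\ell=3$ and three for every $\ell\ge4$, which answers Mader's question for all $\ell$. Moreover, our bound is sharp up to an absolute constant factor, and the least connectivity that allows diameter three is $\Theta(2^\ell)$.
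\end{abstract}

\section{Introduction}

All graphs below are finite and simple. The \emph{order} of a graph $G$ is the number of its vertices. For $X\subseteq V(G)$, we write $N_G(X)$ for the set of vertices of $V(G)\setminus X$ that have a neighbour in $X$, and put $N_G[X]=X\cup N_G(X)$. For a single vertex $v$ we write $N_G(v)$ and $N_G[v]$, and $d_G(v)=|N_G(v)|$ is its \emph{degree}. The subscript is dropped when the graph is clear. A set of pairwise nonadjacent vertices is \emph{stable}. The \emph{distance} between two vertices is the length of a shortest path joining them, and the \emph{diameter} of $G$ is the largest distance between two of its vertices. Other standard terms are used as in \cite{BM}.

A set $S\subseteq V(G)$ is a \emph{separator} if $G-S$ has at least two components, and a \emph{$k$-separator} if also $|S|=k$. The \emph{connectivity} of a noncomplete graph is the least size of a separator. Let $\ell$ be a positive integer. A noncomplete graph of connectivity $k$ is \emph{$\ell$-critically $k$-connected}, or briefly \emph{$\ell$-critical}, if every set of at most $\ell$ vertices is contained in a $k$-separator. Thus deleting any $j\le\ell$ vertices lowers the connectivity by exactly $j$. Complete graphs, which are sometimes included in this definition, have diameter one and are excluded here.

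Maurer and Slater introduced $\ell$-critical graphs and conjectured that they satisfy $\ell\le k/2$ \cite{MS}. This was proved by Su \cite{Su88}, and a short proof was later given by Jord\'an \cite{Jordan}. There is a marked difference between the cases $\ell\le2$ and $\ell\ge3$. Squares of cycles are $2$-critically $4$-connected, so neither the order nor the diameter of a $2$-critical graph is bounded in terms of its connectivity. In contrast, Mader proved that a $3$-critically $k$-connected graph has at most $6k^2$ vertices and diameter at most four \cite{Mader77}. He later improved the first bound to $2k^2-k$ \cite{Mader02}. In 1984 he asked whether a $3$-critical graph can have diameter three or four \cite{Mader84}. Kriesell answered the first half of this question by constructing an $\ell$-critical graph of diameter three for every $\ell\ge3$ \cite{Kriesell06}. The smallest of his examples has connectivity $122$ and order $252$. On the second half he made the following conjecture, which is listed among the open problems in \cite[Section~3]{KriesellSurvey}.

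\begin{conjecture}\label{conj:diam}\cite{Kriesell06,KriesellSurvey}
Every $3$-critically $k$-connected graph has diameter at most three.
\end{conjecture}

The evidence for the conjecture comes from the limits of Kriesell's construction. To reach diameter four, that construction would need an $\ell$-critical base graph whose order is very large compared with its connectivity. No such base graph exists for $\ell\ge5$, and the bound $ck^{3/2}$ on the order conjectured by Mader would rule them out for $\ell\in\{3,4\}$ too; see \cite[Section~3]{KriesellSurvey}. These observations concern one construction only. As far as we know, the upper bound four has not been improved for any value of $\ell$. Our first result shows that it cannot be improved for $\ell=3$, so Conjecture~\ref{conj:diam} is false.

\begin{theorem}\label{thm:four}
For every integer $k\ge640\,000$, there is a $3$-critically $k$-connected graph of diameter four. More generally, for every $p\ge2$ and every sufficiently large $k$, there is a $3$-critically $k$-connected graph with $p$ vertices that are pairwise at distance four.
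\end{theorem}

We have not tried to optimize the threshold for $k$. The construction avoids the obstacle described above because its base graph is only $2$-critical, and can therefore be as large as we please. The triples of vertices that the base graph fails to cover are placed in the neighbourhoods of additional vertices of degree $k$. Our second result shows that the conjecture becomes true once $3$-critical is replaced by $4$-critical.

\begin{theorem}\label{thm:three}
Let $G$ be an $\ell$-critically $k$-connected graph, where $\ell\ge4$, and let $a\in V(G)$. Then the number of vertices at distance at least three from $a$ is at most
\[
 \frac{k-3}{2^{\ell-4}}.
\]
In particular, $G$ has diameter at most three, and it has diameter two if $k<2^{\ell-4}+3$.
\end{theorem}

The third result shows that this bound is sharp up to a factor of $128$.

\begin{theorem}\label{thm:sharp}
For all integers $\ell\ge4$ and $s\ge1$, there is an $\ell$-critically $k$-connected graph with $k<2^{\ell+3}s$ in which $s$ vertices are at distance three from one vertex. For $\ell=4$ and $s=1$, there is such a graph of connectivity $62$ and order $128$.
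\end{theorem}

Consequently, the largest diameter of an $\ell$-critical graph is four for $\ell=3$ and three for every $\ell\ge4$. For $\ell\ge4$, the least connectivity of an $\ell$-critical graph of diameter three lies between $2^{\ell-4}$ and $2^{\ell+3}$.

The proof of Theorem~\ref{thm:three} adapts the method by which Zhang and Li showed that braces have linearly many thin edges \cite{ZL}. They certify each nonthin edge by a set that attains equality in the Hall-type inequality $|N(X)|\ge|X|+2$, together with a designated neighbour of that set. They then choose the small certificates extremally, uncross them to control their overlaps, and compare the number of certificates with the number of vertices. In a graph of connectivity $k$, the corresponding inequality is $|N[X]|\ge|X|+k$, and the sets attaining equality are the fragments. Uncrossing of fragments is classical; see \cite{Mader88,KriesellSurvey}. We work with minimal certificates where \cite{ZL} works with maximal ones, and we charge the designated neighbours of each fragment to a part of it that we call its core. This gives a counting inequality, Theorem~\ref{thm:count}, which we apply once to bound a number of certificates from below and once to bound it from above.

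Section~\ref{sec:prelim} contains the basic facts about fragments and the known results that we need. The counting inequality is proved in Section~\ref{sec:count}, and Section~\ref{sec:exp} describes the construction behind all our examples. Theorems~\ref{thm:four} and~\ref{thm:three} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a noncomplete graph of order $n$ and connectivity $k\ge1$. Then $n\ge k+2$, and every vertex has degree at least $k$. If $G$ is $\ell$-critical, then $\ell\le k$, since no $k$-separator contains $k+1$ vertices. The connectivity of $G$ can be expressed by an inequality of Hall type.

\begin{proposition}\label{prop:hall}
If $X\subseteq V(G)$ and $1\le|X|\le n-k$, then $|N[X]|\ge|X|+k$.
\end{proposition}
\begin{proof}
If $N[X]=V(G)$, then $|N[X]|=n\ge|X|+k$. Otherwise $N(X)$ is a separator, and so $|N(X)|\ge k$.
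\end{proof}

A \emph{fragment} of $G$ is a nonempty set $X\subseteq V(G)$ such that $|N(X)|=k$ and $N[X]\ne V(G)$. It is \emph{small} if $|X|\le\frac{n-k}{2}$, and it is an \emph{end} if no other fragment is contained in it. A fragment contained in a small fragment is small, so every small fragment contains a small end. Small fragments suffice to describe all $k$-separators.

\begin{lemma}\label{lem:separator}
Let $S$ be a $k$-separator of $G$. Then every vertex of $S$ has a neighbour in every component of $G-S$, and $S=N(X)$ for some small fragment $X$.
\end{lemma}
\begin{proof}
Let $X$ be the vertex set of a component of $G-S$. Then $N(X)$ is a separator contained in $S$, so $N(X)=S$ and $X$ is a fragment. A smallest component has at most $\frac{n-k}{2}$ vertices.
\end{proof}

The next lemma is the standard uncrossing argument, written in the form used for braces in \cite[Section~2]{ZL}.

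\begin{lemma}\label{lem:uncross}
If $X$ and $Y$ are small fragments of $G$ with $X\cap Y\ne\varnothing$, then $X\cap Y$ is a fragment.
\end{lemma}
\begin{proof}
We have $|X\cup Y|<|X|+|Y|\le n-k$, so Proposition~\ref{prop:hall} applies to both $X\cup Y$ and $X\cap Y$. As $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$, we obtain
\[
\begin{aligned}
 |X|+|Y|+2k&=|N[X]|+|N[Y]|\\
 &\ge|N[X\cup Y]|+|N[X\cap Y]|\\
 &\ge(|X\cup Y|+k)+(|X\cap Y|+k).
\end{aligned}
\]
The first and last expressions are equal. Hence $|N(X\cap Y)|=k$. Also, $N[X\cap Y]\subseteq N[X]\ne V(G)$.
\end{proof}

We shall repeatedly delete a vertex from a critical graph. The effect of this on fragments is as follows.

\begin{lemma}\label{lem:delete}
Let $G$ be $\ell$-critically $k$-connected, where $\ell\ge2$, and let $x\in V(G)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The graph $G-x$ is $(\ell-1)$-critically $(k-1)$-connected.
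\item A set $X$ is a fragment of $G-x$ if and only if it is a fragment of $G$ with $x\in N_G(X)$. Such a set is small in $G-x$ if and only if it is small in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $R$ is a separator of $G-x$, then $R\cup\{x\}$ is a separator of $G$, and so $|R|\ge k-1$. Let $W$ be a set of at most $\ell-1$ vertices of $G-x$. Some $k$-separator $S$ of $G$ contains $W\cup\{x\}$. Then $S\setminus\{x\}$ is a $(k-1)$-separator of $G-x$ containing $W$. This gives (i).

For (ii), let $X$ be a fragment of $G-x$. Some vertex of $G-x$ lies outside $N_G[X]$, so $|N_G(X)|\ge k$. Since $N_G(X)\subseteq N_{G-x}(X)\cup\{x\}$ and $|N_{G-x}(X)|=k-1$, the set $X$ is a fragment of $G$ with $x\in N_G(X)$. Conversely, if $X$ is a fragment of $G$ with $x\in N_G(X)$, then $|N_{G-x}(X)|=k-1$, and the vertices outside $N_G[X]$ remain in $G-x$. The last assertion holds because $(n-1)-(k-1)=n-k$.
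\end{proof}

We recall Mader's bound on the diameter.

\begin{theorem}\label{thm:mader}\cite{Mader77}
Every $3$-critical graph has diameter at most four.
\end{theorem}

For $m\ge6$, the \emph{square} $C_m^2$ of the cycle of length $m$ has vertex set $\mathbb Z_m$, and two vertices are adjacent if their difference is $\pm1$ or $\pm2$. We include a proof of the following well-known fact.

\begin{lemma}\label{lem:square}
For $m\ge6$, the graph $C_m^2$ is $2$-critically $4$-connected.
\end{lemma}
\begin{proof}
By a theorem of Harary \cite{Harary}, $C_m^2$ is $4$-connected. For $3\le j\le m/2$, the set $S_j=\{0,1,j,j+1\}$ separates the nonempty sets $\{2,\ldots,j-1\}$ and $\{j+2,\ldots,m-1\}$. Two vertices at distance $j\ge3$ along the cycle lie in a translate of $S_j$. Two vertices at distance one or two along the cycle lie in a translate of $S_3$.
\end{proof}

A regular graph is \emph{strongly regular} if the number of common neighbours of two distinct vertices depends only on whether they are adjacent. The last result of this section is needed only in Section~\ref{sec:sharp}.

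\begin{theorem}\label{thm:srg}\cite{BrouwerMesner}
A connected noncomplete strongly regular graph of degree $r$ has connectivity $r$.
\end{theorem}

\section{Small Fragments and Designated Neighbours}\label{sec:count}

This section develops the counting arguments for Theorem~\ref{thm:three}. As before, $G$ is a noncomplete graph of order $n$ and connectivity $k\ge1$.

Let $X$ be a small fragment of $G$. A vertex $x\in N(X)$ is a \emph{designated neighbour} of $X$ if $x\notin N(Y)$ for every fragment $Y\subsetneq X$. In that case $X$ is a minimal certificate of the fact that $x$ lies in a $k$-separator. We denote the set of designated neighbours of $X$ by $D(X)$. The \emph{core} $K(X)$ is the set of vertices of $X$ that lie in no fragment $Y\subsetneq X$.

\subsection{Properties of Cores}

Small fragments may overlap heavily, but their cores do not. Moreover, unless a small fragment is an end, its core is large enough to pay for all its designated neighbours.

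\begin{lemma}\label{lem:core}
Let $X$ be a small fragment of $G$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $Y$ is a small fragment different from $X$, then $K(X)\cap K(Y)=\varnothing$.
\item If $X$ is an end, then $K(X)=X$ and $D(X)=N(X)$.
\item If $X$ is not an end, then $|D(X)|\le|K(X)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $v\in K(X)\cap K(Y)$. By Lemma~\ref{lem:uncross}, $X\cap Y$ is a fragment containing $v$. The definition of the core gives $X\cap Y=X$ and $X\cap Y=Y$, a contradiction. Hence (i) holds. Statement (ii) is immediate from the definitions.

For (iii), let $U=X\setminus K(X)$. This is the union of the fragments properly contained in $X$, so it is nonempty. No vertex of $D(X)$ has a neighbour in any of these fragments. Therefore
\[
 N(U)\subseteq K(X)\cup\bigl(N(X)\setminus D(X)\bigr).
\]
Proposition~\ref{prop:hall} now gives $k\le|N(U)|\le|K(X)|+k-|D(X)|$.
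\end{proof}

For $x\in V(G)$, let $\tau_G(x)$ be the number of small fragments that have $x$ as a designated neighbour. Let $\mathcal E(G)$ be the set of small ends of $G$, and put $\nu(G)=|\mathcal E(G)|$. By Lemma~\ref{lem:separator}, $\nu(G)\ge1$. Summing Lemma~\ref{lem:core} over all small fragments yields our counting inequality.

\begin{theorem}\label{thm:count}
For every $W\subseteq V(G)$,
\[
 \sum_{x\in W}\tau_G(x)\le n+\sum_{E\in\mathcal E(G)}\bigl(|N(E)\cap W|-|E|\bigr).
\]
\end{theorem}
\begin{proof}
Let $\mathcal X$ be the set of small fragments that are not ends. Count the pairs $(X,x)$ in which $X$ is a small fragment and $x\in D(X)\cap W$. By Lemma~\ref{lem:core}(ii) and (iii),
\[
 \sum_{x\in W}\tau_G(x)\le\sum_{E\in\mathcal E(G)}|N(E)\cap W|+\sum_{X\in\mathcal X}|K(X)|.
\]
By Lemma~\ref{lem:core}(i) and (ii), the small ends and the cores of the members of $\mathcal X$ are pairwise disjoint. Hence the last sum is at most $n-\sum_{E\in\mathcal E(G)}|E|$.
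\end{proof}

\subsection{The Number of Small Ends}

The quantities $\tau$ and $\nu$ are linked by vertex deletion.

\begin{lemma}\label{lem:tau}
If $G$ is $2$-critical, then $\tau_G(x)=\nu(G-x)$ for every $x\in V(G)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delete}(ii), a set $X$ is a small end of $G-x$ if and only if it is a small fragment of $G$ with $x\in N_G(X)$ and no fragment $Y\subsetneq X$ of $G$ has $x\in N_G(Y)$. This is the condition that $x$ be a designated neighbour of $X$.
\end{proof}

We can now apply Theorem~\ref{thm:count} inductively. It shows that, when $n\ge2k$, each additional level of criticality roughly doubles the guaranteed number of small ends.

\begin{theorem}\label{thm:ends}
Let $G$ be a $j$-critically $k$-connected graph of order $n\ge2k$, where $j\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $\nu(G)\ge2^{j-1}+1$.
\item If $j\ge2$, then $(k-1)\,\nu(G)\ge2^{j-2}n$.
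\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $j$. Suppose that $j=1$. Take a small end $E$, a vertex $x\in E$ and a $k$-separator $S$ containing $x$. By Lemma~\ref{lem:separator}, $S=N(X)$ for a small fragment $X$. A small end contained in $X$ does not contain $x$, and so differs from $E$. Thus $\nu(G)\ge2$.

Now let $j\ge2$, so that $k\ge2$. For every vertex $x$, the graph $G-x$ is $(j-1)$-critically $(k-1)$-connected by Lemma~\ref{lem:delete}(i), and its order is at least $2(k-1)$. By Lemma~\ref{lem:tau} and the induction hypothesis, $\tau_G(x)\ge2^{j-2}+1$. Theorem~\ref{thm:count} with $W=V(G)$ gives
\[
 (2^{j-2}+1)n\le n+\sum_{E\in\mathcal E(G)}(k-|E|)\le n+(k-1)\,\nu(G).
\]
This is (ii). Since $n>2(k-1)$, it follows that $\nu(G)>2^{j-1}$, which is (i).
\end{proof}

\section{Expansions of Critical Graphs}\label{sec:exp}

All our examples are obtained by replacing the vertices of a base graph with cliques, deleting a few edges, and adding a stable set of new vertices. Lexicographic products with complete graphs are a familiar source of critical graphs \cite{KriesellSurvey}. What we need to know is that the other two steps can be carried out without losing control of the connectivity.

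Let $B$ be a noncomplete graph of connectivity $r\ge1$. Let $t,h\ge1$ and $\gamma\ge0$ be integers with
\begin{equation}\label{eq:t}
 t\ge2(r+1)\gamma+h,
\end{equation}
and put $k=rt+h$. A graph $G$ is a \emph{$(t,h,\gamma)$-expansion} of $B$ if $V(G)$ is partitioned into a set $Z$ of size $h$ and \emph{parts} $V_i$ of size $t$, one for each $i\in V(B)$, so that the following conditions are satisfied.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
\item The set $Z$ is stable, and no edge joins $V_i$ to $V_j$ when $i$ and $j$ are distinct and nonadjacent in $B$.
\item If $i\in N_B[j]$ and $v\in V_i$, then $|V_j\setminus N_G[v]|\le\gamma$.
\item Every vertex of $Z$ has degree at least $k$, and for every $i\in V(B)$ there is a matching of $h$ edges between $Z$ and $V_i$.
\end{enumerate}
For $I\subseteq V(B)$, write $V_I=\bigcup_{i\in I}V_i$. We first determine the connectivity of an expansion.

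\begin{lemma}\label{lem:conn}
Let $G$ be a $(t,h,\gamma)$-expansion of $B$. Then $G$ has connectivity $k$, and $Z\cup V_T$ is a $k$-separator of $G$ for every $r$-separator $T$ of $B$.
\end{lemma}
\begin{proof}
The second assertion follows from (E1). It remains to show that $G-S$ is connected whenever $S\subseteq V(G)$ and $|S|<k$. Put
\[
 T=\{i\in V(B):|V_i\setminus S|\le2\gamma\}.
\]
If $|T|\ge r+1$, then $|S|\ge(r+1)(t-2\gamma)\ge rt+h=k$ by \eqref{eq:t}. Hence $|T|\le r$.

Let $j\in V(B)\setminus T$, and let $u,v\in V_{N_B[j]}\setminus S$. By (E2), at most $2\gamma$ vertices of $V_j$ lie outside $N_G[u]\cap N_G[v]$. Since $|V_j\setminus S|>2\gamma$, some vertex of $V_j\setminus S$ belongs to $N_G[u]\cap N_G[v]$. Therefore the nonempty set $V_{N_B[j]}\setminus S$ lies in a single component of $G-S$, which we denote by $Q_j$. If $j,j'\notin T$ are adjacent in $B$, then both $Q_j$ and $Q_{j'}$ contain $V_j\setminus S$, and so $Q_j=Q_{j'}$.

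Every vertex of $B$ has degree at least $r$ and $|T|\le r$, so every $i\in T$ has a neighbour outside $T$. Thus every vertex of $G-(S\cup Z)$ lies in some $Q_j$. By (E1) and (E3), every vertex of $Z\setminus S$ has a neighbour outside $S\cup Z$, and so also lies in some $Q_j$. It is therefore enough to show that all the components $Q_j$ coincide. This is clear if $B-T$ is connected.

Assume that $B-T$ is not connected, so that $T$ is an $r$-separator of $B$. Suppose first that there are $i\in T$ and $v\in V_i\setminus S$. By Lemma~\ref{lem:separator}, $i$ has a neighbour in every component of $B-T$. Hence $v$ lies in every $Q_j$, and we are done.

Suppose finally that $V_T\subseteq S$. Then $|S\setminus V_T|<h$. Let $j,j'$ be distinct vertices of $B-T$. The matchings given by (E3) for $j$ and $j'$ form $h$ vertex-disjoint paths of length two from $V_j$ through $Z$ to $V_{j'}$. These paths avoid $V_T$, so one of them avoids $S$. Hence $Q_j=Q_{j'}$.
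\end{proof}

An expansion inherits the criticality of its base graph. It gains one more level if enough of its vertices have degree $k$.

\begin{lemma}\label{lem:crit}
Let $G$ be a $(t,h,\gamma)$-expansion of $B$, and let $\ell\ge2$. Then $G$ is $\ell$-critically $k$-connected in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The graph $B$ is $\ell$-critical.
\item The graph $B$ is $(\ell-1)$-critical, and every set of at most $\ell$ vertices of $G-Z$ is contained in $N_G(z)$ for some vertex $z$ of degree $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conn}, $G$ is noncomplete and has connectivity $k$. Let $W$ be a set of at most $\ell$ vertices of $G$, and put $I=\{i\in V(B):W\cap V_i\ne\varnothing\}$. If $I$ is contained in an $r$-separator $T$ of $B$, then $W$ is contained in the $k$-separator $Z\cup V_T$. This always happens in case (i). It also happens in case (ii) when $W\cap Z\ne\varnothing$, since then $|I|\le\ell-1$.

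In the remaining case, $W\subseteq N_G(z)$ for a vertex $z$ of degree $k$. As $G$ has at least $k+2$ vertices, $N_G(z)$ is a $k$-separator.
\end{proof}

\section{The Largest Diameter of Critical Graphs}\label{sec:main}

We now prove Theorems~\ref{thm:four} and~\ref{thm:three}. The first uses the expansions of Section~\ref{sec:exp}, and the second uses the counting results of Section~\ref{sec:count}.

\subsection{The Proof of Theorem~\ref{thm:four}}

We expand the square of a long cycle. The neighbourhoods of the $p$ special vertices are spread so thinly over the parts that all edges between them can be deleted.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:four}]
Let $p\ge2$, and put $m=45(p-1)$ and $h_0=\binom m3+p$. We construct the required graph for every integer
\begin{equation}\label{eq:k}
 k\ge45(h_0+3)+360(p-1).
\end{equation}
For $p=2$ we have $h_0=14\,192$, and the right-hand side of \eqref{eq:k} is $639\,135$.

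Let $B=C_m^2$. By Lemma~\ref{lem:square}, $B$ is $2$-critical and has connectivity $r=4$. Choose $h$ with $h_0\le h\le h_0+3$ and $h\equiv k\pmod4$, and put
\[
 t=\frac{k-h}{4},\qquad\beta=\left\lceil\frac km\right\rceil,\qquad\gamma=(p-1)\beta.
\]
Then $k=4t+h$ and $\gamma\le\frac k{45}+p-1$. By \eqref{eq:k},
\[
 t-10\gamma-h\ge\frac{k-h}{4}-\frac{2k}{9}-10(p-1)-h=\frac{k-45h-360(p-1)}{36}\ge0.
\]
Thus \eqref{eq:t} holds. In particular, $t\ge h\ge m$ and $t\ge2\gamma\ge p\beta$.

Take disjoint sets $V_i$ of size $t$ for $i\in V(B)$. Join two distinct vertices $u\in V_i$ and $v\in V_j$ whenever $i\in N_B[j]$. Since $t\ge p\beta$, we may choose pairwise disjoint sets $A_1,\ldots,A_p$, each consisting of exactly $\beta$ vertices from every part. Delete all edges between $A_s$ and $A_{s'}$ for $s\ne s'$, and call the resulting graph $L$. Each vertex loses at most $(p-1)\beta=\gamma$ neighbours in each part.

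Let $Z$ be a set of $h$ new vertices. Name $p$ of them $a_1,\ldots,a_p$, and let $Z'$ be the set of the others. In each part $V_i$, choose distinct vertices $x_{z,i}$, one for each $z\in Z$, such that $x_{a_s,i}\in A_s$ for $s=1,\ldots,p$. This is possible because $t\ge h$ and the sets $A_s$ are disjoint. Since $|Z'|\ge\binom m3$, we may assign a three-element set $I(z)\subseteq V(B)$ to each $z\in Z'$ in such a way that every three-element set is assigned at least once. For $z\in Z'$, the set
\[
 V_{I(z)}\cup\{x_{z,i}:i\in V(B)\}
\]
has at most $3t+m\le k$ vertices, while $L$ has $mt\ge5t\ge k$ vertices. Extend this set to a set $R_z\subseteq V(L)$ of exactly $k$ vertices. Let $G$ be obtained from $L$ by adding $Z$ as a stable set, with
\[
 N_G(a_s)=A_s\quad(s=1,\ldots,p),\qquad N_G(z)=R_z\quad(z\in Z').
\]

Conditions (E1) and (E2) hold by the construction of $L$. Each $a_s$ has degree $m\beta\ge k$, and each vertex of $Z'$ has degree exactly $k$. For each $i$, the edges $zx_{z,i}$ with $z\in Z$ form a matching between $Z$ and $V_i$. Hence (E3) holds, and $G$ is a $(t,h,\gamma)$-expansion of $B$. Any set of at most three vertices of $L$ lies in $V_{I(z)}\subseteq N_G(z)$ for some $z\in Z'$. By Lemma~\ref{lem:crit}(ii), $G$ is $3$-critically $k$-connected.

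Let $s\ne s'$. The vertices $a_s$ and $a_{s'}$ are nonadjacent, their neighbourhoods $A_s$ and $A_{s'}$ are disjoint, and no edge joins these neighbourhoods. Thus the distance between $a_s$ and $a_{s'}$ is at least four. By Theorem~\ref{thm:mader}, this distance and the diameter of $G$ are both equal to four.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:three}}

The assumption on distances enters the proof only through the next lemma. It says that a fragment adjacent to $a$ has fewer neighbours far from $a$ than it has vertices.

\begin{lemma}\label{lem:far}
Let $G$ be a noncomplete graph of connectivity $k\ge1$, let $a\in V(G)$, and let $F$ be the set of vertices at distance at least three from $a$. If $X$ is a fragment with $a\in N(X)$, then $|N(X)\cap F|\le|X|-1$.
\end{lemma}
\begin{proof}
Let $c\in X$ be a neighbour of $a$. Every neighbour of $c$ is within distance two of $a$, so $N(c)\subseteq(X\setminus\{c\})\cup(N(X)\setminus F)$. Hence
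\[
 k\le d(c)\le|X|-1+k-|N(X)\cap F|.\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:three}]
Let $n$ be the order of $G$, and let $F$ be the set of vertices at distance at least three from $a$. Since $k\ge\ell\ge4$, the bound on $|F|$ is trivial if $F=\varnothing$. Assume that $F\ne\varnothing$. For $y\in F$, the sets $N[a]$ and $N[y]$ are disjoint, so $n\ge2k+2$. Put $H=G-a$. By Lemma~\ref{lem:delete}(i), $H$ is $(\ell-1)$-critically $(k-1)$-connected. We estimate $\sum_{y\in F}\tau_H(y)$ in two ways.

Let $y\in F$. By Lemma~\ref{lem:delete}(i) again, $H-y$ is $(\ell-2)$-critically $(k-2)$-connected. Its order is $n-2\ge2(k-2)$, and $\ell-2\ge2$. Lemma~\ref{lem:tau} and Theorem~\ref{thm:ends}(ii) therefore give
\begin{equation}\label{eq:lower}
 \tau_H(y)=\nu(H-y)\ge\frac{2^{\ell-4}(n-2)}{k-3}.
\end{equation}

On the other hand, let $E$ be a small end of $H$. By Lemma~\ref{lem:delete}(ii), $E$ is a fragment of $G$ with $a\in N_G(E)$. Lemma~\ref{lem:far} gives $|N_H(E)\cap F|-|E|\le-1$. Applying Theorem~\ref{thm:count} to $H$ with $W=F$, we obtain
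\begin{equation}\label{eq:upper}
 \sum_{y\in F}\tau_H(y)\le(n-1)-\nu(H)\le n-2.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} yield $|F|\le(k-3)/2^{\ell-4}$.

If some vertex $b$ were at distance at least four from $a$, then $N[b]\subseteq F$ and $|F|\ge k+1$, contrary to this bound. Since $a$ was arbitrary, $G$ has diameter at most three. If $k<2^{\ell-4}+3$, then the bound gives $F=\varnothing$ for every $a$. As $G$ is not complete, its diameter is then two.
\end{proof}

\section{Critical Graphs of Diameter Three}\label{sec:sharp}

It remains to prove Theorem~\ref{thm:sharp}. For this we need $\ell$-critical base graphs whose connectivity is $O(2^\ell)$ and whose order is a little more than twice their connectivity.

\subsection{The Base Graphs}

Let $q\ge6$ be even. On $\mathbb F_2^q$, consider the symplectic form
\[
 \langle x,y\rangle=\sum_{i=1}^{q/2}(x_{2i-1}y_{2i}+x_{2i}y_{2i-1}).
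\]
It is symmetric and nondegenerate, and $\langle x,x\rangle=0$ for every $x$. For $W\subseteq\mathbb F_2^q$, let $W^\perp$ be the subspace of vectors orthogonal to all members of $W$. Let $B_q$ be the graph on the $2^q-1$ nonzero vectors in which distinct vectors are adjacent when they are orthogonal. This is a classical strongly regular graph, and it is highly critical.

\begin{lemma}\label{lem:symplectic}
The graph $B_q$ is $(q-2)$-critically $(2^{q-1}-2)$-connected.
\end{lemma}
\begin{proof}
For $x\ne0$, the subspace $\{x\}^\perp$ has $2^{q-1}$ vectors, including $0$ and $x$. Hence $B_q$ is regular of degree $r=2^{q-1}-2$, and it is not complete. Two distinct vertices $x,y$ are linearly independent, so $\{x,y\}^\perp$ has $2^{q-2}$ vectors. This subspace contains both $x$ and $y$ if they are adjacent, and neither of them otherwise. Thus adjacent vertices have $2^{q-2}-3$ common neighbours, and nonadjacent vertices have $2^{q-2}-1$. It follows that $B_q$ is connected and strongly regular. By Theorem~\ref{thm:srg}, its connectivity is $r$.

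Let $W$ be a set of at most $q-2$ vertices, and put $u=\dim W^\perp$. The span of $W$ has dimension $q-u$, so $u\ge2$. Suppose that all $2^u-1$ nonzero vectors of $W^\perp$ belong to $W$. These vectors span a space of dimension $u$, and so
\[
 q-u\le u+|W|-(2^u-1).
\]
Since $2^u\ge2u$, this gives $|W|\ge q-1$, a contradiction. Hence there is a nonzero vector $x\in W^\perp\setminus W$. The $r$-separator $N(x)$ contains $W$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:sharp}}

Kriesell's graphs of diameter three are also built from a critical base graph \cite{Kriesell06,KriesellSurvey}, and we claim no novelty for the doubling step below. The improvement comes from the choice of $B_q$ as the base.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:sharp}]
Let $q$ be the even member of $\{\ell+2,\ell+3\}$, and let $B=B_q$. By Lemma~\ref{lem:symplectic}, $B$ is $\ell$-critical and has connectivity $r=2^{q-1}-2$. Put $t=h=2s$ and $\gamma=0$. Then \eqref{eq:t} holds, and
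\[
 k=rt+h=(2^q-2)s<2^{\ell+3}s.
\]

For each $i\in V(B)$, let $V_i$ be a clique that is the disjoint union of two sets $V_i^1$ and $V_i^2$ of size $s$. Add all edges between $V_i$ and $V_j$ whenever $ij\in E(B)$. Next add a stable set $Z$ that is the disjoint union of two sets $Z_1$ and $Z_2$ of size $s$. For $e=1,2$, join every vertex of $Z_e$ to every vertex of $\bigcup_{i\in V(B)}V_i^e$. Call the resulting graph $G$.

Conditions (E1) and (E2) are immediate. Every vertex of $Z$ has degree $(2^q-1)s\ge k$, and for each $i$ we can match $Z_1$ with $V_i^1$ and $Z_2$ with $V_i^2$. Hence (E3) holds. By Lemma~\ref{lem:crit}(i), $G$ is $\ell$-critically $k$-connected.

Fix $a\in Z_1$, and let $y\in Z_2$. The vertices $a$ and $y$ are nonadjacent and have no common neighbour, while every edge between $V_i^1$ and $V_i^2$ joins a neighbour of $a$ to a neighbour of $y$. So all $s$ vertices of $Z_2$ are at distance three from $a$. Finally, $G$ has $2s(2^q-1)+2s=2^{q+1}s$ vertices. For $\ell=4$ and $s=1$ we have $q=6$, so $G$ has connectivity $62$ and order $128$.
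\end{proof}

\end{document}
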